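# Pleated surfaces are dense for almost every lamination, but not for every lamination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maloni, Martone, Mazzoli and Zhang conjectured that, for every maximal geodesic lamination $\lambda$ on a closed surface, the $d$-pleated surfaces with pleating locus $\lambda$ are dense in the $\mathrm{PGL}_d(\mathbb C)$ character variety. We prove this for almost every measured lamination, in every genus $g\ge2$ and for every $d\ge2$. We also show that the conjecture as stated is false for every such $g$ and $d$, even for minimal, uniquely ergodic laminations.

## 1. Introduction

Let $S$ be a closed oriented hyperbolic surface of genus $g\ge2$. Put $\Gamma=\pi_1S$, $G=\mathrm{PGL}_d(\mathbb C)$ and $\mathrm{Hom}=\mathrm{Hom}(\Gamma,G)$. Let $\lambda$ be a maximal geodesic lamination. A representation is a *$d$-pleated surface with pleating locus $\lambda$* if it is Borel Anosov along $\lambda$ and the three flags at the vertices of each plaque are in general position. These representations form an open, conjugation-invariant set $\mathcal R(\lambda,d)\subset\mathrm{Hom}$.

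For $d=2$ they are Thurston's pleated surfaces, parametrized by Bonahon [Bon]. Maloni, Martone, Mazzoli and Zhang [MMMZ1] showed that, for every $d$, they are exactly the generalized bendings of Hitchin representations along $\lambda$. They made the following conjecture [MMMZ1, MMMZ2].

**Conjecture.** For every maximal $\lambda$, the set $\mathcal R(\lambda,d)$ is dense in $\mathrm{Hom}$. Equivalently, its image is dense in $\mathrm{Hom}/G$.

The best previous result for general $\lambda$ is that each component of $\mathrm{Hom}$ contains exactly one component of $\mathcal R(\lambda,d)$ [MMMZ2]. For laminations with finitely many leaves, the question reduces to finitely many semialgebraic conditions. I know of no minimal maximal lamination for which it had been decided, even when $d=2$. The dual problem, where the representation is fixed and the lamination varies, has been studied in rank one for the punctured torus [Bow, TWZ, GMB].

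Write $|\mu|$ for the support of $\mu\in\mathcal{PML}(S)$. Let $\mathcal M$ be the set of $\mu$ with maximal support. It is residual and has full Thurston measure.

**Theorem A.** For almost every $\mu\in\mathcal{PML}(S)$, the set $\mathcal R(|\mu|,d)$ is dense in $\mathrm{Hom}(\Gamma,\mathrm{PGL}_d(\mathbb C))$ for every $d\ge2$. The set of such $\mu$ is also residual.

Thus, along a typical lamination, every representation is a limit of bent Hitchin representations.

**Theorem B.** For all $g,d\ge2$ there are a uniquely ergodic $\mu\in\mathcal M$ and an open set $\mathcal U\subset\mathrm{Hom}$, meeting every component, such that no $\rho\in\mathcal U$ has a dominated splitting of any index along $|\mu|$. In particular, $\mathcal R(|\mu|,d)$ is not dense in any component. Such $\mu$ are dense in $\mathcal{PML}(S)$.

We do not claim that $\mathcal R(|\mu|,d)$ typically has full measure. We also do not decide the case of pseudo-Anosov laminations.

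**Method.** Suppose that density fails on one ball of representations for a positive measure set of laminations. We zoom in on this set by mapping classes, in the spirit of Kerckhoff [Ke]. These distort the ball without control, but they preserve Goldman's Poisson bracket. Cauchy's inequalities bound the brackets of the renormalized coordinates, and an explicit formula turns these bounds into transversality estimates. The estimates rule out cancellation in matrix products. After boundedly many Dehn twists, they produce a new dominated splitting along one of the bad laminations.

A related use of Poisson brackets to obtain inequalities between minors appears in Alekseev–Davydenkova [AD]. Theorem B uses the iterated commutator argument of Zassenhaus and Ghys [Gh], which Rebelo and Roeder [RR] applied to cubic character surfaces.

## 2. Preliminaries

We write $[k]=\{1,\dots,k\}$, and lift elements of $G$ to $\mathrm{SL}_d(\mathbb C)$ when convenient.

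**Laminations.** Each $\mu\in\mathcal M$ has minimal, non-orientable support. We use the following fact.

**(L)** If $\mu_n\to\mu\in\mathcal M$ and $\lambda_n\supset|\mu_n|$ are geodesic laminations, then $\lambda_n\to|\mu|$ in the Hausdorff topology.

Indeed, every Hausdorff limit is a lamination containing $|\mu|$.

**Domination.** A representation $\rho$ is *$k$-dominated along $\lambda$* if there are $c,C>0$ such that the singular values of the holonomy along every leaf segment of length $t$ satisfy $\log(\sigma_k/\sigma_{k+1})\ge ct-C$. Let $\Theta(\rho,\lambda)\subset[d-1]$ be the set of such $k$. It is invariant under $k\mapsto d-k$. The following facts are standard [BG, BPS, Wa].

* **(D1)** The condition is equivalent to a dominated splitting into an unstable $k$-plane and a stable $(d-k)$-plane. These depend only on the backward and the forward endpoint of the leaf, respectively. The representation is $\lambda$-Borel Anosov exactly when $\Theta(\rho,\lambda)=[d-1]$, and its limit map is then given by the stable flags.
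* **(D2)** The condition is open in $(\rho,\lambda)$, for the Hausdorff topology on laminations. The constants are locally uniform and the splittings vary continuously. Hence being $d$-pleated is also open among pairs with $\lambda$ maximal.
* **(D3)** The condition can be tested on paths that uniformly fellow-travel the leaves. For a mapping class $\phi$, we have $\Theta(\rho\circ\phi,\lambda)=\Theta(\rho,\phi\lambda)$, and the limit maps correspond.

**Lemma 2.1.** Let $u^*$ be a unit covector and $Q\ge2$. Consider finitely many invertible matrices, each within $\varepsilon$ of some $w\otimes u^*$ with $|w|\le Q$ and $|u^*(w)|\ge1/Q$. If $\varepsilon Q^3$ is smaller than an absolute constant, their products are uniformly $1$-dominated. The stable hyperplane of every infinite product is within $O(Q\varepsilon)$ of $\ker u^*$.

*Proof.* Acting on covectors, each matrix maps the projective ball of radius $Q^{-2}/4$ about $u^*$ into the ball of radius $O(Q\varepsilon)$. Apply the invariant cone criterion [BG]. ∎

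**The representation variety.** By Li [Li], $\mathrm{Hom}$ has $d$ connected components. They are irreducible, and are distinguished by the obstruction to lifting to $\mathrm{SL}_d(\mathbb C)$.

Let $a_1,b_1,\dots,a_g,b_g$ be standard generators and $\zeta=e^{2\pi i/d}$. For $0\le j<d$, let $\varrho_j$ send $a_1$ to $\mathrm{diag}(1,\zeta,\dots,\zeta^{d-1})$, send $b_1$ to the $j$-th power of the cyclic shift, and kill the other generators. These representations have finite image, and there is one in each component.

Sending $a_2$ to the cyclic shift instead gives an irreducible unitary representation in each component. It is a smooth point, near which the unitary representations form a maximal totally real submanifold. Hence the unitary representations are Zariski dense in $\mathrm{Hom}$. Also, the set $\mathrm{Hom}^*$ of smooth points with finite centralizer is open and dense.

Goldman's bracket [Go] is defined on local conjugation-invariant holomorphic functions on $\mathrm{Hom}^*$. It is invariant under mapping classes. On compact subsets it satisfies
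$$|\{f,h\}|\le C\,|df|\,|dh|.\tag{2.1}$$
We use Goldman's twist formula. If $\beta$ is a simple closed curve and $f$ is a local class function on $G$, then the Hamiltonian vector field of $f(\rho(\beta))$ is the infinitesimal twist along $\beta$ by the element $\xi$ defined by
$$\operatorname{tr}(\xi\eta)=\tfrac{d}{ds}\big|_{0}f(e^{s\eta}\rho(\beta)).$$
The universal sign of the bracket will not matter.

## 3. Proof of Theorem B

Remove a disc from $S$. Mapping classes fixing the new boundary act biholomorphically on the manifold $G^{2g}\supset\mathrm{Hom}$.

Let $t$ be the Dehn twist about the separating curve $[a_g,b_g]$. It conjugates $a_g$ and $b_g$ by their commutator and fixes the other generators. Since $\varrho_j(a_g)=\varrho_j(b_g)=1$, the twist fixes each $\varrho_j$ and has derivative the identity there.

Choose a pseudo-Anosov class $f$ on $S$ whose singularities are all three-pronged [MS], and lift it to the bordered surface. After passing to a power, it fixes each $\varrho_j$, because there are only finitely many homomorphisms to a given finite group. Let $f_\pm\in\mathcal{PML}$ be its fixed points.

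The four points $f_\pm,tf_\pm$ are distinct. Otherwise $f$ and $tft^{-1}$ share one fixed point, hence both, and $t^2$ fixes $f_+$. This is impossible, since $t^{2n}f_+$ converges to the twisting curve.

Let $\gamma$ be the curve $a_1$. Choose small closed neighborhoods $W_\pm$ of $f_\pm$ such that $W_\pm,tW_\pm$ are disjoint and avoid $\gamma$. By [GM], we may arrange that each pair in $W_+\times W_-$ is the pair of projective foliations of a differential in a fixed compact set $\mathcal Q$ of unit area quadratic differentials with simple zeros. Passing to a further power of $f$, assume
$$f(\mathcal{PML}\setminus W_-)\subset W_+,\qquad f^{-1}(\mathcal{PML}\setminus W_+)\subset W_-.$$
By ping-pong, $x=f^2$ and $y=txt^{-1}$ generate a free group. They have the same derivative at each $\varrho_j$.

**Mapping classes converging to the identity.** Put $\psi_0=[x,y]$, $\psi'_0=[x^{-1},y]$ and
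$$\psi_{n+1}=[\psi_n,\psi'_n],\qquad \psi'_{n+1}=[\psi_n^{-1},\psi'_n].$$
By induction each pair generates a free group of rank two. Since $\psi_n$ is a nontrivial element of the $(n+1)$-st derived subgroup, its word length tends to infinity.

Work in a chart centered at $\varrho_j$. Suppose $\alpha^{\pm1},\beta^{\pm1}$ are within $\varepsilon\le\delta/8$ of the identity on the ball of radius $r$. We have
$$\alpha\beta z-\beta\alpha z=\big((\alpha-\mathrm{id})(\beta z)-(\alpha-\mathrm{id})(z)\big)-\big((\beta-\mathrm{id})(\alpha z)-(\beta-\mathrm{id})(z)\big).$$
By Cauchy's inequality, $[\alpha,\beta]^{\pm1}$ are therefore within $4\varepsilon^2/\delta$ of the identity on the ball of radius $r-\delta$.

Both $\psi_0$ and $\psi'_0$ are tangent to the identity. For small $r$ we can thus start with $\varepsilon_0=r/32$, and iterate with $\delta_n=2^{-n-2}r$ and $\varepsilon_n=2^{-n}\varepsilon_0$. Hence $\psi_n^{\pm1}\to\mathrm{id}$ on the ball of radius $r/2$. Let $\mathcal U$ be the intersection of $\mathrm{Hom}$ with the union of these $d$ balls. Then
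$$\rho(\psi_n(a_1))\to\rho(a_1)\qquad\text{for all }\rho\in\mathcal U.\tag{3.1}$$

**The limit lamination.** Pass to a subsequence such that $\psi_n\gamma\to\mu$ in $\mathcal{PML}$ and the reduced words $\psi_n$ converge to an infinite reduced word. Some letter occurs infinitely often in this word. By symmetry we may take it to be $x$.

For each prefix $wx$, put $h=wf$. Ping-pong gives $h^{-1}\mu\in W_+$ and $h^{-1}\gamma\in W_-$. So $(\mu,\gamma)$ defines a Teichmüller geodesic that meets infinitely many translates $h\mathcal Q$. By proper discontinuity, it does so at an unbounded set of times.

Lengths of closed curves and saddle connections are bounded below on $\mathcal Q$. These times therefore cannot be unbounded in the direction that contracts the closed leaves of $\gamma$. They are unbounded in the direction that contracts the leaves of $\mu$, so $\mu$ has no saddle connection. Its singularities are three-pronged, hence $\mu\in\mathcal M$. It is uniquely ergodic by Masur's criterion [Ma].

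Suppose that some $\rho\in\mathcal U$ is $k$-dominated along $|\mu|$. By (L) and (D2), the $k$-th logarithmic eigenvalue gap of $\rho(\psi_n(a_1))$ is at least a constant times the length of $\psi_n\gamma$. This length tends to infinity, contradicting (3.1).

Finally, every mapping class translate of $\mu$ has the same properties, and these translates are dense. ∎

## 4. Pants coordinates and their brackets

### 4.1 Coding leaves

Fix a pants decomposition $\mathcal P$ whose dual graph is a cycle of length $2g-2$ with every second edge doubled. Each pair of pants has three distinct boundary curves, and any two edges of the dual graph lie on a common embedded cycle.

A *seam* is the simple arc joining two different boundary curves of a pair of pants. The letter $v$ denotes an oriented pants curve. An oriented seam $e$ runs from $o(e)$ to $t(e)$, where both curves are oriented to point to the left of $e$. Choose a base point on each pants curve and slide the ends of the seams to it.

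Let $\mathcal K\subsetneq\mathcal{PML}$ be the compact set on which, for every pair of pants, the three boundary intersection numbers satisfy the weak triangle inequalities. It contains the pants curves. It is invariant under the product $T$ of the left Dehn twists about them.

When the inequalities are strict, the lamination meets each pair of pants in three bands parallel to the seams, leaving two hexagons. Each oriented leaf is then coded by a path
$$\cdots e_1v_1^{i_1}e_2v_2^{i_2}e_3\cdots,\qquad v_\nu=t(e_\nu)=o(e_{\nu+1}).$$
We call $(e_\nu,i_\nu,e_{\nu+1})$ a *transition*. Applying $T$ adds $1$ to every $i_\nu$.

If the lamination is also maximal, every plaque contains exactly one hexagon. Indeed, when $\mathcal P$ cuts an ideal triangle, exactly one piece meets all three sides.

**Lemma 4.1.** There are a nonempty open set $O\subset\mathcal K$, a finite set $\mathcal T$ of transitions, and an integer $L$ with the following properties.

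1. Every oriented leaf of every $\mu\in O$ is coded using only transitions in $\mathcal T$. Any $L$ consecutive transitions include all of $\mathcal T$.
2. For each $v$, the transitions in $\mathcal T$ through $v$ form a connected bipartite graph on the two seams ending at $v$ and the two seams starting at $v$.

*Proof.* Take $\mu_0\in\mathcal M$ satisfying the strict inequalities, and let $\mathcal T$ be its set of transitions. The support of $\mu_0$ is minimal and non-orientable, so its orientation cover is minimal. This gives (1) for $\mu_0$, and then for a neighborhood $O$ by (L).

The graph in (2) has no isolated vertex. If it were disconnected, the two bands on one side of $v$ would match the two bands on the other side. A plaque would then contain two hexagons. ∎

Let $\lambda_0$ be the maximal lamination consisting of $\mathcal P$ and the spiraling leaves $o(e)^\infty\,e\,t(e)^\infty$.

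### 4.2 Generic representations

The seams cut each pair of pants into two hexagons. Call $\rho$ *generic* if, for each hexagon, the three boundary holonomies based in it have distinct eigenvalues, and any $d$ of their $3d$ eigenlines span $\mathbb C^d$.

**Lemma 4.2.** In each component of $\mathrm{Hom}$, the generic representations contain a nonempty Zariski open set. Moreover, in each component the eigenvalues of the pants curves can be prescribed arbitrarily up to scale, provided each curve has distinct eigenvalues.

*Proof.* By Sourour's theorem [So], a nonscalar invertible matrix is a product of two matrices with prescribed eigenvalues, subject only to the determinant condition. So we can prescribe regular semisimple classes on $\mathcal P$, prescribe a compatible $\mathrm{SL}_d$-representation of one pair of pants, fill in the other pants, and glue. Multiplying a boundary class of one of the other pants by a power of $\zeta$ before filling realizes every lifting obstruction. This proves the second assertion, and reduces the first to pairs $(A,A')\in\mathrm{SL}_d(\mathbb C)^2$.

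Consider the cover that orders the eigenvalues of $A$, $A'$ and $AA'$. Its monodromy group surjects onto each factor of $\mathfrak S_d^3$. It also contains a transposition in each factor, because two eigenvalues of one matrix can collide while the other two matrices keep simple spectrum. So the monodromy group is $\mathfrak S_d^3$, and the cover is irreducible.

It therefore suffices to find one example with three invariant flags in general position. A Fuchsian pants group, composed with the irreducible representation of $\mathrm{SL}_2$, is such an example. ∎

### 4.3 Poisson identities

Choose an eigenbasis for each oriented pants curve $v$. In these bases the holonomy of $v$ is $A_v=\mathrm{diag}(z_{v,1},\dots,z_{v,d})$, and transport along $e$ is a matrix $B_e$. Let $\Delta_e(I,J)$ be its minor with columns $I$ and rows $J$.

A *cycle* is a sequence of oriented seams $e_1,\dots,e_l$ following an embedded cycle in the dual graph. Put $v_\nu=t(e_\nu)$. Given $k$-element sets $\mathbf I=(I_1,\dots,I_l)$, with $I_0=I_l$, define
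$$F_{\mathbf I}=\prod_\nu\Delta_{e_\nu}(I_{\nu-1},I_\nu).$$
This does not depend on the scaling of the eigenvectors. Write $F_{[k]}$ when all $I_\nu=[k]$. For $\mathbf j\in\mathbb Z^l$, the curve $\beta_{\mathbf j}=e_1v_1^{j_1}\cdots e_lv_l^{j_l}$ is simple, and
$$\operatorname{tr}\Lambda^k\rho(\beta_{\mathbf j})=\sum_{\mathbf I}F_{\mathbf I}\,z_{\mathbf I}^{\mathbf j},\qquad z_{\mathbf I}^{\mathbf j}=\prod_\nu\prod_{a\in I_\nu}z_{v_\nu,a}^{j_\nu}.\tag{4.1}$$

Fix a seam $e$, and write $\Delta=\Delta_e$, $z_a=z_{o(e),a}$ and $w_b=z_{t(e),b}$. Let $I'$ be obtained from $I$ by replacing $a$ with $a'\notin I$ in the same position. Obtain $J'$ from $J$ by replacing $b$ with $b'\notin J$. For $c\notin I\cup I'$, with juxtaposition meaning that an index is appended, put
$$X=\frac{\Delta(I',J)\,\Delta(I,J')}{\Delta(I,J)\,\Delta(I',J')},\qquad Y=\frac{\Delta(I',J)\,\Delta(Ic,Jb')}{\Delta(I,J)\,\Delta(I'c,Jb')}.$$
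Let $Y^\top$ be the analogue of $Y$ with rows and columns exchanged.

**Lemma 4.3.** Let $F=F_{\mathbf I}$ belong to a cycle through $e$ and contain the factor $\Delta(I,J)$. Put $\alpha_c=z_a/(z_c-z_a)$ and $\beta=w_{b'}/(w_{b'}-w_b)$. Then
$$\{\log F,\log X\}=(\alpha_{a'}+\beta)(1-X)=\frac{z_{a'}w_{b'}-z_aw_b}{(z_{a'}-z_a)(w_{b'}-w_b)}\,(1-X),$$
$$\{\log F,\log Y\}=(\alpha_{a'}-\alpha_c)(1-Y)=\frac{z_a(z_c-z_{a'})}{(z_{a'}-z_a)(z_c-z_a)}\,(1-Y).$$
The second formula holds for $Y^\top$ with $w$ in place of $z$. Moreover, $F_{[p]}$ Poisson commutes with any such ratio whose index sets all contain $[p]$, or are all contained in $[p]$.

*Proof.* By continuity we may work at a general point. Base the holonomies $A,A'$ of $o(e),t(e)$ at a point of $e$. Let $x_a$ be the eigenvectors of $A$ and $y_b$ the eigencovectors of $A'$, so that $\Delta(I,J)=\det(y_b(x_a))_{b\in J,\,a\in I}$.

Let $\pi_{IJ}$ be the projector with image $\langle x_a:a\in I\rangle$ and kernel $\bigcap_{b\in J}\ker y_b$. Inserting $e^{s\eta}$ on the seam changes $\log\Delta(I,J)$ at the rate $\operatorname{tr}(\pi_{IJ}\eta)$. So the Hamiltonian field of (4.1) twists along $\beta_{\mathbf j}$ by
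$$\xi=\sum_{\mathbf I}F_{\mathbf I}\,z_{\mathbf I}^{\mathbf j}\,\pi_{IJ}\quad\text{modulo scalars}.$$
The curve $\beta_{\mathbf j}$ meets our pair of pants only along $e$. The twist therefore changes $(A,A')$ to $(Ae^{s\xi},A'e^{s\xi})$, up to conjugacy.

Eigenvalues of pants curves Poisson commute with $X,Y,Y^\top$, since twisting along $\mathcal P$ preserves the conjugacy class of each pants group. The functions $\mathbf j\mapsto z_{\mathbf I}^{\mathbf j}$ are linearly independent at a general point, by Lemma 4.2. Comparing their coefficients shows that $\{\log F,\cdot\}$ acts on these ratios as the derivative along
$$(Ae^{s\pi_{IJ}},\,A'e^{s\pi_{IJ}}).$$

Under this variation $x_a$ for $a\in I$ and $y_b$ for $b\in J$ are fixed. For $c\notin I$ and $b'\notin J$, first order perturbation and Cramer's rule give
$$\dot x_c=\sum_{a\in I}\frac{z_a}{z_c-z_a}\frac{\Delta(I_{a\to c},J)}{\Delta(I,J)}\,x_a,\qquad \dot y_{b'}=\sum_{b\in J}\frac{w_{b'}}{w_{b'}-w_b}\frac{\Delta(I,J_{b\to b'})}{\Delta(I,J)}\,y_b.$$
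The last assertion of the lemma follows at once. The relevant logarithmic derivatives are:

| Minor | Logarithmic derivative |
|---|---|
| $\Delta(I,J)$ and $\Delta(Ic,Jb')$ | $0$ |
| $\Delta(I',J)$ | $\alpha_{a'}$ |
| $\Delta(I,J')$ | $\beta$ |
| $\Delta(I',J')$ | $(\alpha_{a'}+\beta)X$ |
| $\Delta(I'c,Jb')$ | $\alpha_{a'}Y+\alpha_c(1-Y)$ |

The last row uses the Plücker relation, with $I=I_0a$:
$$\Delta(I_0c,J)\Delta(I_0a'a,Jb')=\Delta(I_0a,J)\Delta(I_0a'c,Jb')-\Delta(I_0a',J)\Delta(I_0ac,Jb').$$
Both formulas follow. The computation for $Y^\top$ is the same, since $w_{b'}/(w_{b'}-w_b)=1+w_b/(w_{b'}-w_b)$. ∎

## 5. Two rescaling lemmas

The first lemma zooms in on a set of laminations.

**Lemma 5.1.** Let $\mathcal E\subset\mathcal M$ be a Borel set of positive measure. There are $\mu\in\mathcal E$, mapping classes $\phi_n$ and numbers $\ell_n\to\infty$ such that:

1. $\phi_n\mathcal K$ converges to $\mu$.
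2. Each nonempty open set contained in $\mathcal K$ meets $\phi_n^{-1}\mathcal E$ for all large $n$.
3. $\phi_n$ is represented by an automorphism sending each generator to a word of length at most $C\ell_n$.
4. For every pants curve $\gamma$, the length of $\phi_n\gamma$ is at least $c\ell_n$.

*Proof.* Take a complete one-switch train track in a recurrent Rauzy class [BL], and let $W\subset\mathcal{PML}$ be its polytope. The translates of its interior cover $\mathcal{PML}$, so we may assume that $W\cap\mathcal E$ has positive measure.

Rauzy induction gives nested partitions of $W$. By Gadre [Ga, Theorems 1.1 and 1.2], the cells containing almost any point shrink to that point. Moreover, infinitely many of these cells have the form $\phi_nW$, where the Jacobian of $\phi_n$ varies on $W$ by a uniformly bounded factor. By martingale convergence we can choose the point $\mu\in\mathcal E$ so that the density of $\mathcal E$ in its cells tends to $1$. The measure of $W\setminus\phi_n^{-1}\mathcal E$ then tends to $0$.

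Put $\ell_n=\min_{x\in\mathbb H^2}\max_s d(x,\phi_n(s)x)$, where $s$ runs over the generators. Then $\ell_n\to\infty$, and (3) holds after an inner automorphism. By Thurston's compactification, with the normalization of [Pa], there is a subsequence on which
$$\mathrm{length}(\phi_n\gamma)/\ell_n\to i(\eta,\gamma)$$
for all curves $\gamma$, where $\eta$ is a nonzero measured lamination.

Fixed point pairs of pseudo-Anosov classes are dense in $\mathcal{PML}^2$. So some mapping class $\psi$ sends $\mathcal K$ into the nonempty open set $\operatorname{int}W\cap\{i(\eta,\cdot)>0\}$. Replace $\phi_n$ by $\phi_n\psi$. ∎

The second lemma finds a ball on which the logarithmic derivatives of given functions are only polynomial in their logarithmic size. Its first step is Zalcman's choice of scale.

**Lemma 5.2.** Let $\mathbb B\subset\mathbb C^D$ be the unit ball. Let $h_1,\dots,h_M$ be the roots of a monic polynomial whose coefficients are holomorphic near $\overline{\mathbb B}$, and suppose $P=\prod h_i\not\equiv0$. There are $N\ge2$ and a ball $\mathbb B'\subset\mathbb B$ of radius at least $cN^{-2}$ such that
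$$\max_i\big|\log|h_i|\big|\le CN\ \text{ on }\mathbb B',\qquad 2+\max_i\big|\log|h_i|\big|\ge cN\ \text{ at its center}.$$
The constants depend only on $D$ and $M$.

*Proof.* The function $u=2+\max_i\log^+|h_i|$ is continuous and plurisubharmonic. Let $z_0$ maximize $(1-|z|)u(z)$. Put $R=u(z_0)$ and $\delta=(1-|z_0|)/2$. Then $\delta\ge1/R$, and $u\le2R$ on the ball $\mathbb B_0$ of radius $\delta$ about $z_0$. Rescale $\mathbb B_0$ to have radius $1$. By the submean inequality, $u\ge R/2$ on at least a third of $\frac12\mathbb B_0$.

Put $N=\max\{R,\,-\log\sup_{\frac12\mathbb B_0}|P|\}$. The function $N^{-1}\log|P|$ is plurisubharmonic, is at most $2M$, and has supremum at least $-1$ on $\frac12\mathbb B_0$. So its $L^1$ norm and its Riesz mass on $\frac34\mathbb B_0$ are bounded.

In particular, the zero set of $P$ has area $O(N)$ there. By Lelong's lower bound for the area of an analytic set in a ball, the $\sigma$-neighborhood of the zero set has volume $O(N\sigma^2)$ in $\frac12\mathbb B_0$, for small $\sigma$. We can therefore find $z\in\frac12\mathbb B_0$ such that $u(z)\ge R/2$, $\log|P(z)|\ge-CN$, and $P$ has no zero within distance $c/N$ of $z$.

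By Harnack's inequality, $\log|P|\ge-CN$ on the ball $\mathbb B'$ of radius $c/(2N)$ about $z$. Together with $u\le2N$, this gives the first bound. If $N=R$, the second bound follows from $u(z)\ge R/2$. Otherwise it follows from $|P(z)|\le e^{-N}$. ∎

## 6. Proof of Theorem A

### 6.1 Reduction

Fix $d$. By (L) and (D2), the $\mu\in\mathcal M$ for which $\mathcal R(|\mu|,d)$ is dense form a $G_\delta$ subset of $\mathcal M$. It suffices to show that this set has full measure. Suppose it does not.

For each bad $\mu$, take an open subset of $\mathrm{Hom}^*$ disjoint from $\mathcal R(|\mu|,d)$, and a point in it where $\Theta(\cdot,|\mu|)$ is maximal. By (D2), this set of indices is constant nearby. Using a countable base, we obtain a coordinate ball $\mathbb B$ with $\overline{2\mathbb B}\subset\mathrm{Hom}^*$, a set $\Theta$, and a positive measure Borel set $\mathcal E\subset\mathcal M$ such that
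$$\Theta(\rho,|\mu|)=\Theta\quad\text{and}\quad\rho\notin\mathcal R(|\mu|,d)\qquad\text{for all }\rho\in\overline{2\mathbb B},\ \mu\in\mathcal E.\tag{$*$}$$

Apply Lemma 5.1 and write $\rho_n=\rho\circ\phi_n$. **From now on, all quantities from Section 4 are evaluated at $\rho_n$ and regarded as functions of $\rho\in2\mathbb B$.** By invariance of the bracket, Lemma 4.3 holds for these functions, and (2.1) holds with a constant independent of $n$.

All constants $c,C$ are independent of $n$. We take $n$ large and pass to subsequences freely.

### 6.2 Rough bounds

On $2\mathbb B$, the holonomy of $\rho_n$ along any fixed path has norm at most $e^{C\ell_n}$. By (L), $\phi_n\lambda_0\to|\mu|$. So (D2) gives uniform domination along $\phi_n\lambda_0$ at every $p\in\Theta$. Ordering eigenvalues by decreasing modulus, we get
$$|z_{v,p}/z_{v,p+1}|\ge e^{c\ell_n}\qquad(p\in\Theta).\tag{6.1}$$

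**Lemma 6.1.** For each large $n$ there is $\rho\in\mathbb B$ such that $\rho_n$ is generic and, for each hexagon, every determinant of $d$ of its $3d$ unit eigenvectors has modulus at least $e^{-C\ell_n}$.

*Proof.* On the component containing $\mathbb B$, take a nonzero regular function $P$ vanishing at all non-generic points. The functions $u_n(\rho)=\ell_n^{-1}\log|P(\rho_n)|$ are plurisubharmonic and locally uniformly bounded above.

The unitary representations in this component form a compact, Zariski dense set that is invariant under $\phi_n$. The supremum of $u_n$ on it therefore tends to $0$. Apply the compactness theorem for plurisubharmonic functions on a resolution of the component, which is connected. It gives $\sup_{\mathbb B}u_n\ge-C$.

The reciprocal of the smallest determinant is a continuous semialgebraic function on $\{P\ne0\}$. Hence it is bounded by a polynomial in $1/|P|$ and the norms of the generators [BCR, Proposition 2.6.2]. The lemma follows. ∎

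Let $p\in\Theta$. For any cycle, $F_{[p]}$ is the trace on $\Lambda^p\mathbb C^d$ of a product of transports and spectral projectors for the gap (6.1). So it is holomorphic on $2\mathbb B$ and bounded by $e^{C\ell_n}$.

It has no zeros, because $\Delta_e([p],[p])\ne0$ expresses transversality of the unstable and stable spaces along a spiraling leaf of $\lambda_0$. At the point given by Lemma 6.1, its modulus is at least $e^{-C\ell_n}$. Harnack's inequality now gives
$$|F_{[p]}|\ge e^{-C\ell_n}\quad\text{on }\mathbb B\qquad(p\in\Theta).\tag{6.2}$$

### 6.3 The case $\Theta=[d-1]$

Take $\rho$ from Lemma 6.1 and use unit eigenbases. All minors of all $B_e$ have modulus between $e^{-C\ell_n}$ and $e^{C\ell_n}$.

For $(e,i,e')\in\mathcal T$ with $v=t(e)$, consider the matrix $\Lambda^k(B_{e'}A_v^{i+j})$ divided by $(z_{v,1}\cdots z_{v,k})^{i+j}$. By (6.1), these matrices satisfy the hypotheses of Lemma 2.1 for large $j$. Here $u^*$ is the coordinate covector indexed by $[k]$, and
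$$Q=e^{C\ell_n},\qquad\varepsilon=e^{(C-cj)\ell_n}.$$

Let $\mu'\in T^jO\cap\mathcal M$, and consider a plaque of $\mu'$ with its hexagon. Each vertex is reached by a ray that leaves the hexagon across some $v$. By Lemma 2.1, applied for each $k$, the stable flag at that vertex is within $e^{(C-cj)\ell_n}$ of the stable flag of the holonomy of $v$.

For a fixed large $j$, Lemma 6.1 then shows that the three flags are in general position. So $\rho_n$ is $d$-pleated along every such $\mu'$. For large $n$ we can choose $\mu'$ with $\phi_n\mu'\in\mathcal E$. This contradicts $(*)$.

### 6.4 The case $\Theta\ne[d-1]$

The set $\Theta\cup\{0,d\}$ divides $[d]$ into *blocks* $\{p+1,\dots,q\}$. At least one block has size $m=q-p\ge2$. By (6.1), the eigenvalues of each $A_v$ fall into these blocks. We now allow any order within a block. Reversing $v$ permutes the blocks, because $\Theta$ is symmetric.

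For each block and each oriented seam, take the Schur complement of $B_e$. This is the invertible $m\times m$ matrix whose minors are
$$\Delta_e([p]\cup I,[p]\cup J)\big/\Delta_e([p],[p]).$$
Rescale it to have determinant $1$. Let $M_e$ be the direct sum of these matrices over all blocks. By a *minor of $M_e$* we mean a minor of one block. For a block diagonal matrix $Z$, let $\kappa(Z)$ be the largest logarithmic condition number of its blocks.

We use two kinds of functions.

* A *block character* is a nontrivial character $\chi$ of the product of the diagonal tori, one for each pants curve, that is a product of ratios $z_{v,a}/z_{v,a'}$ with $a,a'$ in the same block.
* An *invariant monomial* is a product of minors of the $M_e$ that is unchanged when the eigenbases are rescaled by diagonal matrices of determinant $1$ on each block. Here the eigenbases for the two orientations of a curve are independent.

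Up to a root of unity, an invariant monomial depends only on $\rho$ and on the ordering of the eigenvalues.

Suppose all sets in $\mathbf I$ lie between $[p]$ and $[q]$ and have $p+k'$ elements. The corresponding product $\bar F_{\mathbf I}$ of minors of the $M_e$ is an invariant monomial. Up to a constant,
$$\log\bar F_{\mathbf I}=\log F_{\mathbf I}-\big(1-\tfrac{k'}m\big)\log F_{[p]}-\tfrac{k'}m\log F_{[q]},\tag{6.3}$$
where $F_{[0]}=F_{[d]}=1$.

Call a ratio $X$, $Y$ or $Y^\top$ *internal* if all its index sets lie between $[p]$ and $[q]$ for one block. An internal ratio is a quotient of invariant monomials: the product $\Pi_e$ of all minors of $M_e$ is an invariant monomial, and so is $\Pi_e$ times the ratio.

#### Step 1. Choosing the representation

Fix a large integer $L_1$, depending only on $d$, $\mathcal P$, $\mathcal T$ and $L$. It is to bound the degrees of all characters and monomials used below. Let $\mathfrak d$ be the product of all $z_{v,a}/z_{v,a'}-1$ with $a\ne a'$ in the same block. Let $\mathcal H$ consist of all branches of
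$$\chi,\qquad\chi-1,\qquad\mathfrak d^{L_2}\Pi,$$
where $\chi$ and $\Pi$ run over the block characters and invariant monomials of degree at most $L_1$.

In local holomorphic frames of the block subspaces, the Schur complements are holomorphic and invertible throughout $2\mathbb B$. Passing to eigenbases costs a bounded power of $1/|\mathfrak d|$. So for a suitable $L_2$, independent of $n$, all members of $\mathcal H$ are locally bounded. Their symmetric functions extend holomorphically across $\{\mathfrak d=0\}$. No branch vanishes identically, by Lemma 4.2.

Lemma 5.2 now gives $N=N_n$ and a ball $\mathbb B'$. On $\mathbb B'$ the eigenvalues are distinct, and all branches are single-valued and nonzero. The gradient estimate for harmonic functions gives
$$|d\log f|\le N^C\quad\text{on }\tfrac12\mathbb B',\tag{6.4}$$
whenever $f$ is one of the $\chi$, $\chi-1$ or $\Pi$ above, or an internal ratio.

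Write a block character as $\chi=\prod z_{v,a}^{n_{v,a}}$, using one orientation of each curve. Then $n_{v,a}\ne n_{v,a'}$ for some $v$ and some $a,a'$ in one block. Take a cycle through $v$. Let $f$ be the quotient of two monomials $\bar F_{\mathbf I}$ with $k'=1$ that differ only by using $a$ or $a'$ at $v$.

The Hamiltonian flow of $\log\chi$ twists along each pants curve by $\mathrm{diag}(n_{v,a})_a$. Therefore
$$\{\log\chi,\log f\}=\pm(n_{v,a}-n_{v,a'}),$$
a nonzero integer. By (2.1) and (6.4), $|d\log\chi|\ge N^{-C}$. Since $d\log(\chi-1)=\frac{\chi}{\chi-1}\,d\log\chi$, another use of (6.4) gives
$$|\chi-1|\ge N^{-C}\quad\text{on }\tfrac12\mathbb B'.\tag{6.5}$$

Put
$$r=\max_v\kappa(A_v),\qquad E=r+\log N\ge\log2.$$
We now fix a point $\rho\in\frac12\mathbb B'$ for each $n$. After passing to a subsequence, one of two cases holds.

* If $N\to\infty$, take the center of $\mathbb B'$.
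* If $N$ is bounded, take a point where $r\ge c$. Such a point exists because each harmonic function $\log|\chi|$ has gradient bounded below, and the radius of $\mathbb B'$ is bounded below.

Everything below is evaluated at this point, using unit eigenbases. We write $f\approx f'$ when $e^{-CE}\le|f/f'|\le e^{CE}$.

#### Step 2. Balancing the seam matrices

Let $X$ be an internal ratio. By (6.3) and the last assertion of Lemma 4.3, the formula for $\{\log F,\log X\}$ also holds with $\bar F$ in place of $F$. By (2.1) and (6.4), this bracket has modulus at most $N^C$.

The coefficient of $1-X$ in the formula is
$$\frac{\chi\chi'-1}{(\chi-1)(\chi'-1)},\qquad\chi=z_{a'}/z_a,\quad\chi'=w_{b'}/w_b.$$
The two ends of a seam lie on different curves, so $\chi\chi'$ is a block character. By (6.5) the coefficient is $\approx1$. Hence $|X|\le e^{CE}$.

The reciprocal of $X$ is also an internal ratio. The same reasoning applies to $Y$ and $Y^\top$. Thus
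$$X\approx Y\approx Y^\top\approx1\quad\text{for all internal ratios}.\tag{6.6}$$

Consider the factor by which a minor of $M_e$ changes when its column $a$ is replaced by $a'$. By the estimate on $X$, this factor is independent of the row set, up to $\approx$. By the estimate on $Y$, it is unchanged up to $\approx$ when another column and a row are deleted. It therefore agrees up to $\approx$ with the corresponding factor for $1\times1$ minors. The same holds for replacing rows, using $Y^\top$.

Consequently we can write
$$M_e=U_eM_e^\circ V_e,$$
where $U_e,V_e$ are positive diagonal matrices of determinant $1$ on each block, and
$$\text{in each block of }M_e^\circ,\text{ any two minors of the same size are }\approx\text{ each other}.\tag{6.7}$$

Put $B_e^\circ=U_e^{-1}B_eV_e^{-1}$. For $\tau=(e,i,e')\in\mathcal T$ with $v=t(e)$, put
$$D_{\tau,j}=V_{e'}A_v^{i+j}U_e.$$
After changes of basis, transport along a leaf of a lamination in $T^jO$ is an alternating product of the $B_e^\circ$ and the diagonal matrices $D_{\tau,j}$.

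#### Step 3. Finding a factor with a large gap

Let $s$ be the maximum of all $\kappa(M_e^\circ)$ and all $\kappa(V_{e'}U_e)$ with $(e,i,e')\in\mathcal T$.

By Lemma 4.1(2), at each $v$ the incoming matrices $U_e$ and the outgoing matrices $V_{e'}^{-1}$ agree up to factors $e^{O(s)}$. Rescale the eigenbasis at $v$ by one of them. By (6.7), every minor of every $M_e$ then has logarithmic modulus $O(s+E)$.

Invariant monomials are unaffected by this rescaling. Together with (6.5), this gives $|\log|h||\le C(s+E)$ for all $h\in\mathcal H$. By the choice of the point,
$$N\le C(s+E).\tag{6.8}$$
This is trivial when $N$ is bounded.

We also need rough bounds in the unit eigenbases. Put $\ell'=\ell_n+\log N$, so that $E\le C\ell'$. By (6.1), (6.5) and Lagrange interpolation, the eigenprojectors have norm at most $e^{C\ell'}$. Hence $\|B_e^{\pm1}\|\le e^{C\ell'}$. Then (6.2) gives $|\Delta_e([p],[p])|\ge e^{-C\ell'}$ for $p\in\Theta$, and so $\|M_e\|\le e^{C\ell'}$.

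The entries of the blocks of $M_e^\circ$ have modulus at least $e^{-CE}$, and all blocks of $U_e,V_e,M_e^\circ$ have determinant $1$. So these three matrices and their inverses have norm at most $e^{C\ell'}$. In particular $s\le C\ell'$.

Now (6.8) gives $N\le C(\ell_n+\log N)$, hence $\ell'\le C\ell_n$. In summary,
$$E\le C\ell_n,\qquad\|B_e^{\pm1}\|,\|U_e^{\pm1}\|,\|V_e^{\pm1}\|\le e^{C\ell_n},\qquad|\Delta_e([p],[p])|\ge e^{-C\ell_n}\quad(p\in\Theta).\tag{6.9}$$

**Claim.** Given $K$ and $j_0$, there is $j_1\ge j_0$ with the following property. For infinitely many $n$, there are $j\in\{j_0,j_1\}$ and a matrix $Z$ among the $M_e^\circ$ and $D_{\tau,j}$ such that $\kappa(Z)\ge KE$.

Suppose first that $E\le Cr$ along a subsequence. For a suitable $\tau$,
$$\kappa(D_{\tau,j_0})+\kappa(D_{\tau,j_1})\ge(j_1-j_0)r,$$
so a large $j_1$ works.

Otherwise $r=o(E)$. Then $N\to\infty$ and $E\sim\log N$, so (6.8) gives $s/E\to\infty$. Since $\kappa(D_{\tau,j_0})=\kappa(V_{e'}U_e)+O_{j_0}(r)$, we can take $j=j_0$. This proves the claim.

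We choose $K$, and then $j_0$, in Step 5. All constants $C$ in Steps 4 and 5 are independent of $K$ and $j$.

#### Step 4. Removing cancellation by Dehn twists

In some block $\{p+1,\dots,q\}$, the matrix $Z$ has a logarithmic singular value gap of at least $KE/d$, say at index $k'$. Put $k=p+k'$. Then $k\notin\Theta$.

Let $H=\Lambda^{k'}\mathbb C^m$. Let $\hat M_e$, $\hat D_\tau$ and $\hat Z$ be the actions on $H$ of this block of $M_e^\circ$, $D_{\tau,j}$ and $Z$, each scaled to have norm $1$. By (6.7), all entries of $\hat M_e$ are $\approx1$. Moreover,
$$\hat Z=u\otimes u^*+O(e^{-KE/d})$$
for a unit vector $u$ and a unit covector $u^*$. If $Z=D_{\tau,j}$, these are a coordinate vector and covector. If $Z=M_e^\circ$ and $K$ is large, all their coordinates are $\approx1$.

Introduce a variable diagonal matrix $t_v$ for each pants curve, with the inverse matrix attached to the reverse orientation. Let it act on $H$ through our block. Along a leaf of a lamination in $O$, form the alternating product of the $\hat M_e$ and the $t_v\hat D_\tau$.

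Cut this product at the occurrences of the seam or transition defining $Z$. By Lemma 4.1(1), the pieces belong to a bounded list of products $W_\omega(t)\hat Z$ of bounded length. Put
$$\Phi(t)=\prod_\omega u^*W_\omega(t)u.$$
Expanding the matrix products shows that, up to a monomial factor,
$$\Phi(t)=\sum_{I_1,\dots,I_l}c(I_1,\dots,I_l)\prod_{\nu=1}^l\hat D_{\tau_\nu}(I_\nu)\,t_{v_\nu}(I_\nu).\tag{6.10}$$
Here $l$ is bounded, the $I_\nu$ run independently over the coordinate basis of $H$, and **every** $c(I_1,\dots,I_l)$ is $\approx1$.

We first show that some coefficient of the Laurent polynomial $\Phi$ has modulus at least $e^{-CE}$. Fix real diagonal matrices $\xi_v$, one per pants curve, each having distinct subset sums. Put $t_v=e^{x\xi_v}$. For each $\nu$, the affine functions
$$x\mapsto\log|\hat D_{\tau_\nu}(I)|+x\,\xi_{v_\nu}(I)$$
have fixed, distinct slopes. For any constant $C_0$, the set of $x$ at which two of them are within $C_0E$ has length $O(C_0E)$. Choose $x\ge0$ of size $O(C_0E)$ outside all these sets.

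If $C_0$ is large, a single term of (6.10) then exceeds twice the sum of the moduli of the others. This term has modulus at least $e^{-CE}$, because $\|\hat D_\tau\|=1$. Each monomial has modulus at most $e^{CE}$ at this $t$. So some coefficient is at least $e^{-CE}$, as asserted.

Let $\bar A_v$ be $A_v$ with each block divided by a positive scalar so that its determinant has modulus $1$. At $t=\bar A$, every monomial of $\Phi$ is $\approx1$. The quotient of two distinct monomials is a block character whose degree is bounded in terms of $d$, $\mathcal T$ and $L$. By (6.5), their values differ by at least $e^{-CE}$.

Let $J_0$ bound the number of monomials. Inverting a Vandermonde matrix shows that
$$|\Phi(\bar A^i)|\ge e^{-CE}\quad\text{for some }0\le i<J_0.$$
Each factor of $\Phi(\bar A^i)$ is at most $e^{CE}$. So, for this $i$ and all $\omega$,
$$\|W_\omega(\bar A^i)\|\le e^{CE},\qquad|u^*W_\omega(\bar A^i)u|\ge e^{-CE}.\tag{6.11}$$

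#### Step 5. A new dominated splitting

Identify $H$ with the span in $\Lambda^k\mathbb C^d$ of the coordinate vectors indexed by sets $[p]\subset I\subset[q]$. Let $H'$ be the span of the other coordinate vectors. We compare the true factors with those of Step 4.

* The $H\to H$ part of $\Lambda^kB_e^\circ$ is a multiple of $\hat M_e$. By (6.9), the norm of the whole matrix is at most $e^{C\ell_n}$ times the norm of this part.
* The matrix $\Lambda^kD_{\tau,j+i}$ is diagonal, and its $H$ part is a multiple of $\bar A_v^i\hat D_\tau$. By (6.1) and (6.9), for large $j$ the norm of its $H'$ part is at most $e^{(C-cj)\ell_n}$ times the norm of its $H$ part.

Let $\Sigma$ be the identity on $H$ and multiplication by $e^{-K'\ell_n}$ on $H'$. Up to nonzero scalars,
$$\Sigma\,(\Lambda^kB_e^\circ)\,\Sigma=(\hat M_e\oplus0)+O\big(e^{(C-K')\ell_n}\big),$$
$$\Sigma^{-1}(\Lambda^kD_{\tau,j+i})\,\Sigma^{-1}=(\bar A_v^i\hat D_\tau\oplus0)+O\big(e^{(C+2K'-cj)\ell_n}\big).$$
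The matrices $\Sigma^{\pm1}$ cancel in an alternating product. Given $K$, choose $K'$ and then $j_0$ so that both errors are at most $e^{-KE}$ for $j\ge j_0$. This is possible because $E\le C\ell_n$.

Hence, along any leaf of any lamination in $T^{j+i}O$, the transport of $\Lambda^k\rho_n$ is, up to scalars and a change of basis, a product of matrices from a finite list, each of the form
$$\big(W_\omega(\bar A^i)u\big)\otimes u^*+O\big(e^{(C-K/d)E}\big).$$
By (6.11) and $E\ge\log2$, Lemma 2.1 applies once $K$ exceeds a fixed constant. Fix such a $K$. Then $\rho_n$ is $k$-dominated along every lamination in $T^{j+i}O$.

This holds for infinitely many $n$, and $0\le j+i\le j_1+J_0$ independently of $n$. By Lemma 5.1(2), for large $n$ each of these finitely many open sets contains some $\mu'$ with $\phi_n\mu'\in\mathcal E$. By (D3), $k\in\Theta(\rho,|\phi_n\mu'|)$. Since $k\notin\Theta$, this contradicts $(*)$.

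Both cases are impossible, so $\mathcal R(|\mu|,d)$ is dense for almost every $\mu$. Intersecting over all $d\ge2$ proves Theorem A. ∎
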